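\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\autocorr}{autocorr}

\begin{document}

\title[Self-correspondences of the moduli space of curves]{Self-correspondences of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

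\begin{abstract}
We prove that for large $g$ every self-correspondence of the moduli space
$M_g$, other than the diagonal, has degree greater than $\sqrt g/300$ over
each factor. No finiteness or ramification condition is imposed. In
particular the auto-correspondence degree of $M_g$, in the sense of
Lazarsfeld and Martin, grows at least linearly in $g$. The proof rests on an
inequality of Castelnuovo--Severi type for multivalued rational maps to $M_g$.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\mathbb C$. Let $\overline{\sM}_g$ be the stack of stable curves
of genus $g$, let $M_g\subset\overline M_g$ be the coarse spaces of smooth and
of stable curves, and put $n=3g-3$. We write $\lambda$ for the Hodge class and
$\delta$ for the class of the boundary of the stack. Then \cite{HM}
$$\kappa_1=12\lambda-\delta,\qquad K_{\overline{\sM}_g}=13\lambda-2\delta.$$

A \emph{correspondence} between irreducible varieties $Y$ and $Y'$ of the same
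dimension is an irreducible subvariety of $Y\times Y'$, again of that dimension,
which dominates both factors. It is the graph of a multivalued rational map.
Following a suggestion of Ellenberg, Lazarsfeld and Martin \cite{LM}
introduced the birational invariant
$$\autocorr(Y)=\min_{Z}\ \deg(\mathrm{pr}_1|_Z)\cdot\deg(\mathrm{pr}_2|_Z),$$
where $Z\subset Y\times Y$ runs over the correspondences other than the
diagonal. They computed it for very general curves and for very general
hypersurfaces of large degree. Symmetric squares of curves are treated in
\cite{IMZ}. These results concern general members of families, while $M_g$
is a single variety.

The problem we study is whether $M_g$ has nontrivial multivalued rational
self-maps with a bounded number of values as $g$ grows. For regular
single-valued maps, rigidity is well established. Royden \cite{Ro} determined
the automorphisms of Teichm\"uller space, and Massarenti \cite{Ma} those of
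$\overline M_g$. Antonakoudis, Aramayona and Souto \cite{AAS} showed that
for $g\geq6$ the identity is the only nonconstant holomorphic self-map of the
orbifold $\sM_g$. See \cite{Fb} for a survey. A correspondence, however, may
ramify, may contract divisors, and may send divisors of $M_g$ to the boundary.
We have found no nontrivial lower bound for $\autocorr(M_g)$ in the literature.

We use the following recent result of Bakker and Grushevsky
\cite[Theorem 1.1]{BG}, which they deduce from estimates for Weil--Petersson
volumes: the infimum of those $s\in\mathbb Q$ for which $s\lambda-\delta$ is
effective on $\overline{\sM}_g$ is $O((\log g)^{-2})$. Since $\lambda$ is big, we
can fix $g_0\geq25$ such that
\begin{equation}\label{slope}
\lambda-124\,\delta\ \text{ is the class of an effective $\mathbb Q$-divisor for all } g\geq g_0.
\end{equation}

\begin{theorem}\label{main}
Let $g\geq g_0$ and let $Z\subset M_g\times M_g$ be a correspondence other than
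the diagonal. Then $Z$ has degree greater than $\sqrt g/300$ over each factor.
\end{theorem}

Note that a bound on just one of the two degrees already forces $Z$ to be the
diagonal.

\begin{theorem}\label{conseq}
Let $g\geq g_0$.
\begin{enumerate}
\item[i)] We have $\autocorr(M_g)>g/90000$.
\item[ii)] Every proper subfield of $\mathbb C(M_g)$ containing $\mathbb C$ has
index greater than $\sqrt g/300$.
\item[iii)] Let $L$ be an extension of $\mathbb C(M_g)$ of degree at most
$\sqrt g/300$. A smooth curve of genus $g$ over $L$ whose moduli map is dominant
is isomorphic to the base change of the generic curve.
\end{enumerate}
\end{theorem}

We do not determine the true order of growth of $\autocorr(M_g)$, and we do not
expect these bounds to be sharp. We have not made $g_0$ explicit.

Theorem \ref{main} comes from an inequality which holds for correspondences
between $M_g$ and an arbitrary variety. To state it we need some notation.
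Let $Y$ be a normal projective variety of dimension $n$, and consider a
correspondence in $Y\times M_g$ of degree $a$ over $Y$. Let $Z$ be the
normalization of $Y$ in the function field of the correspondence. We obtain
$$p:Z\longrightarrow Y,\qquad q:Z\dashrightarrow\overline M_g,$$
where $p$ is finite of degree $a$, $q$ is dominant, and $(p,q)$ is birational
onto its image.

Let $T\subset Y$ be the intersection of $n-1$ general members of a very ample
linear system. We call $C=p^{-1}(T)$ a \emph{test curve}. By Bertini's theorems,
$T$ and $C$ are smooth and irreducible, they avoid any prescribed closed subset
of codimension two, and they meet any prescribed reduced divisor transversally.
Put
$$k=K_Z\cdot C,\qquad R=k-a\,(K_Y\cdot T).$$
Thus $R$ is the intersection number of $C$ with the ramification divisor of $p$.
By adjunction it is also the degree of the ramification divisor of $C\to T$.

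\begin{theorem}\label{ram}
Let $g\geq g_0$. For every correspondence and test curve as above,
\begin{equation}\label{CS}
R\leq\frac{4000\,a}{g}\,(k+R).
\end{equation}
\end{theorem}

So a multivalued map to $M_g$ with far fewer than $g$ values has little
ramification, compared with the canonical class of its graph. For
$Y=\mathbb P^n$ the inequality gives $a>g/8000$, which bears on
\cite[Problem 4.4]{BDELU}. Our concern here is the case where $Y$ is a model of
$M_g$.

The idea is as follows. Each branch of the correspondence identifies the
cotangent space of $Y$ with the space of quadratic differentials on a curve.
It therefore places a bicanonical curve in the projectivized tangent space of
$Y$. That this curve can be used to recover a point of moduli space is an idea
from Royden's proof \cite{Ro}. Where two branches come together, so do their
curves. As in the classical Castelnuovo--Severi inequality, we bound the number
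of such coincidences by a computation of degrees. The factor $1/g$ appears
because the bundles involved have rank of order $g$, and only their slopes enter.

In Section 2 we estimate the ages of automorphisms of stable curves. In Section
3 we use these estimates to control the map $q$ along a test curve. These two
sections follow the approach of Harris and Mumford \cite{HM}, and they are close
to the local analysis in Farkas's work on the covering genus of
$\overline M_g$ \cite{Fa}. Theorem \ref{ram} is proved in Section 4, and
Theorems \ref{main} and \ref{conseq} in Section 5. From now on $g\geq g_0$.

\vskip 30pt
\section{Automorphisms of stable curves}

Let $\varphi$ be an automorphism of a stable curve $X$ of genus $g$. Write its
eigenvalues on the cotangent space of the deformation space $\Def(X)$ as
$e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n}$ with $0\leq\theta_j<1$, and put
$$\alpha(\varphi)=\sum_j\theta_j,\qquad N(\varphi)=\#\{j:\theta_j\neq0\}.$$
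The number $\alpha(\varphi)$ is the age of $\varphi$. A result like part ii) of
the next lemma is proved in \cite[Proposition 3.4]{Fa}. We obtain both parts from
the holomorphic Lefschetz formula.

\begin{lemma}\label{age}
Suppose that $\varphi\neq1$.
\begin{enumerate}
\item[i)] We have $N(\varphi)\leq16\,\alpha(\varphi)$.
\item[ii)] If $\alpha(\varphi)\leq2$, then $\varphi$ fixes a node of $X$ and
acts on its smoothing parameter by $e^{2\pi i\theta}$ with $1/30\leq\theta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the union of the irreducible components of $X$ on which $\varphi$ is not
the identity, and let $A$ be one of its connected components. Let $h$ be the
arithmetic genus of $A$, and $s$ the number of nodes at which $A$ meets the rest
of $X$. These $s$ nodes are fixed, and $s=0$ only if $A=X$. Hence $\varphi(A)=A$.

Let $\tilde A$ be the normalization of $A$ and $P\subset\tilde A$ the preimage
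of the nodes of $X$. For a node $x$, let $L_x$ be the tensor product of the
cotangent lines to its two branches. As a representation of $\varphi$, the
cotangent space of $\Def(X)$ is the direct sum of a trivial representation and
the spaces
$$V_A=H^0(\tilde A,K_{\tilde A}^{2}(P))\oplus
\bigoplus_{x\in A\cap\operatorname{Sing}X}L_x,\qquad \dim V_A=3h-3+2s.$$
Let $\alpha_A$ be the contribution of $V_A$ to the age.

The fixed points of $\varphi$ on $A$ are isolated. Let $f$ be the number of those
which are smooth points of $A$, including the $s$ attaching points. Let $f'$ and
$f''$ be the numbers of fixed nodes of $A$ whose branches are preserved and
exchanged, respectively. Recall that $\re\frac1{1-\zeta}=\frac12$ for a root of
unity $\zeta\neq1$. By the Lefschetz formula, the alternating trace on
$H^*(\tilde A,\sO)$ has real part $f/2+f'$. The trace on $\sO_{\tilde A}/\sO_A$ is
$f'-f''$. Therefore
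\begin{equation}\label{fixed}
f/2+f''=1-\re\tr\big(\varphi\mid H^1(A,\sO_A)\big)\leq1+h.
\end{equation}

By stability $H^1(\tilde A,K_{\tilde A}^2(P))=0$. A fixed point of $\tilde A$ with
cotangent eigenvalue $\zeta$ contributes $\zeta/(1-\zeta)$ to the trace on
$H^0(\tilde A,K_{\tilde A}^2(P))$ if it lies in $P$, and $\zeta^2/(1-\zeta)$ otherwise.
The real parts of these numbers are $-\frac12$ and $-\frac12-\re\zeta$. A fixed
node $x$ contributes in addition at most $1$ through $L_x$. So the contribution
to $\re\tr(\varphi\mid V_A)$ is at most $\frac12$, $0$ and $1$ for the points
counted by $f$, $f'$ and $f''$ respectively. By \eqref{fixed} we get
$\re\tr(\varphi\mid V_A)\leq1+h$. Since $1-\cos t\leq t$ for $t\geq0$,
\begin{equation}\label{agebound}
2\pi\alpha_A\geq\dim V_A-\re\tr(\varphi\mid V_A)\geq2h+2s-4.
\end{equation}

Suppose that $s\geq1$, and let $x$ be an attaching node. Let $A_0$ be the
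component of $\tilde A$ through $x$, and $m\geq2$ the order of $\varphi$ on $A_0$.
Then $\varphi$ acts on $L_x$ by a primitive $m$-th root of unity. If $A_0$ has
positive genus, then $m\leq4h+2$, by Wiman's bound or, in genus one, because
$x$ is fixed. If $A_0$ is rational, then it carries at least three points of
$P$ and only two fixed points. It thus carries an orbit of $m$ points of $P$,
and $m\leq\deg(\omega_X|_A)+2=2h+s$. In either case
\begin{equation}\label{order}
m\leq\max(4h+2,\,2h+s).
\end{equation}

If $(h,s)=(1,1)$, then $\dim V_A=2$, and $\alpha_A\geq1/6$ by \eqref{order}.
In all other cases stability gives $2h+3s\geq7$, so
$$\dim V_A\leq\tfrac52(2h+2s-4)\leq5\pi\alpha_A\leq16\,\alpha_A.$$
Summing over $A$ gives i). If $\alpha(\varphi)\leq2$, then $h+s\leq8$ by
\eqref{agebound}. Thus $A\neq X$, so $s\geq1$ and $h\leq7$. Now \eqref{order} gives
$m\leq30$, which proves ii).
\end{proof}

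\vskip 30pt
\section{Vector bundles on a test curve}

Let $M^\circ\subset M_g$ be the locus of curves without nontrivial automorphisms.
It is a smooth fine moduli space, and its complement in $M_g$ has codimension
$g-2$. In the situation of Theorem \ref{ram}, let $\Sigma\subset Z$ be the
complement of the largest open set on which $q$ is an \'etale morphism to
$M^\circ$.

Along $C$ the variety $Z$ is smooth and $q$ is a morphism to $\overline M_g$. We
write $\lambda_C$ and $\delta_C$ for the degrees of $q^*\lambda$ and $q^*\delta$ on
$C$. They are nonnegative rational numbers. As $C$ passes through a general point
of $Z$, \eqref{slope} gives
\begin{equation}\label{slopeC}
124\,\delta_C\leq\lambda_C.
\end{equation}

Let $x\in C\cap\Sigma$. Choose analytic coordinates $(z,y)=(z,y_2,\dots,y_n)$ on a
polydisc about $x$ with $\Sigma=\{z=0\}$ and $C=\{y=0\}$. Let $X$ be the stable
curve corresponding to $q(x)$. Near this point $\overline M_g$ is
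$\Def(X)/\Aut(X)$, and the quotient map is unramified over $M^\circ$. So on
$\{z\neq0\}$ the map $q$ has a multivalued lift to $\Def(X)$, whose monodromy is
an automorphism $\varphi_x$ of $X$, say of order $r$. After the substitution $z=t^r$ the
lift is single-valued and bounded, so it extends across $t=0$. In coordinates
$u_1,\dots,u_n$ on $\Def(X)$ that diagonalize $\varphi_x$, it has the form
\begin{equation}\label{lift}
u_j=z^{\theta_j}h_j(z,y),\qquad h_j\text{ holomorphic}.
\end{equation}

Let $\delta_x$ be the order of vanishing in $z$ of the equation of the boundary,
so that $\delta_C=\sum_x\delta_x$. Since $q$ is \'etale for $z\neq0$, there is a
rational number $b_x$ with
$$du_1\wedge\dots\wedge du_n=(\text{unit})\cdot z^{b_x}\,\frac{dz}{z}\wedge
dy_2\wedge\dots\wedge dy_n.$$
By \eqref{lift} we have $b_x\geq\alpha(\varphi_x)$. Put
$$e_x=b_x-1+60\,\delta_x.$$

\begin{proposition}\label{canonical}
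For each $x\in C\cap\Sigma$ we have $e_x\geq1$ and $N(\varphi_x)\leq32\,e_x$.
Moreover
\begin{equation}\label{kbound}
k\geq\frac{25}{2}\,\lambda_C+\sum_{x\in C\cap\Sigma}e_x.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\varphi_x=1$. Then $b_x\geq1$ and $\delta_x\geq0$ are integers. If
$b_x=1$ and $\delta_x=0$, then $X$ is smooth and the lift is a local isomorphism.
By the definition of $\Sigma$, it then maps the divisor $\{z=0\}$ into the locus
of curves with automorphisms, whose codimension is $g-2$. This is impossible, so
$e_x\geq1$.

Suppose that $\varphi_x\neq1$ and put $\alpha=\alpha(\varphi_x)$. If $\alpha>2$,
then $e_x\geq\alpha-1$. If $\alpha\leq2$, then the smoothing parameter in Lemma
\ref{age} ii) can be taken as one of the $u_j$, and it divides the equation of
the boundary. Hence $\delta_x\geq1/30$ and $e_x\geq\alpha+1$. In both cases
$e_x\geq\max(1,\alpha/2)$, and Lemma \ref{age} i) gives $N(\varphi_x)\leq32\,e_x$.

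Finally, the definition of $b_x$ gives
$$k=13\lambda_C-2\delta_C+\sum_x(b_x-1)=13\lambda_C-62\,\delta_C+\sum_xe_x,$$
and \eqref{kbound} follows from \eqref{slopeC}.
\end{proof}

For a vector bundle on a smooth projective curve, we denote by $\mu_{\max}$ and
$\mu_{\min}$ the extreme slopes of its Harder--Narasimhan filtration. We use
three standard facts, valid in characteristic zero (see \cite[\S6.4]{La}). These
slopes are multiplied by $d$ under pullback by a cover of degree $d$. They are
multiplied by $m$ under $\Sym^m$. Lastly, $\mu_{\max}$ is the supremum of
$\deg L/d$, taken over all covers and all line subbundles $L$ of the pullback,
where $d$ is the degree of the cover.

The map $q$ defines a smooth curve $X_\eta$ of genus $g$ over $\mathbb C(C)$. Its
differential identifies $H^0(X_\eta,K^2)$ with the generic fibre of $\Omega_Z|_C$.

\begin{proposition}\label{bundles}
There are vector bundles $\sF_m$ on $C$, for $m\geq1$, with generic fibres
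$H^0(X_\eta,K^{2m})$, and a subsheaf $\sE\subset\sF_1$ of rank $n$, such that
\begin{enumerate}
\item[i)] multiplication extends to a map $\Sym^m\sF_1\to\sF_m$;
\item[ii)] $\mu_{\max}(\sF_m)\leq mk/(g-1)$;
\item[iii)] $\sE\subset\Omega_Z|_C$ and $\deg\sE\geq-32k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a Galois cover $\pi:C'\to C$, with group $G$, over which $X_\eta$ has a
stable model $f:S\to C'$. The group $G$ acts on $S$, by uniqueness of the stable
model. Let $\omega$ be the relative dualizing sheaf, and put
$$\sF_m=(\pi_*f_*\omega^{2m})^G,\qquad
\sE=\big(\pi_*f_*(\Omega_{S/C'}\otimes\omega)\big)^G.$$
The sheaf $f_*(\Omega_{S/C'}\otimes\omega)$ is the pullback of the cotangent bundle of
$\overline{\sM}_g$. Its natural map to $f_*\omega^2$ is generically an isomorphism,
so $\sE\subset\sF_1$. Part i) is clear.

For ii), note that $\pi^*\sF_m\subset f_*\omega^{2m}$. A line subbundle $L$ of
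$f_*\omega^{2m}$ gives an effective divisor on $S$ of class $2m\omega-f^*L$. The
class $\omega$ is nef by Arakelov's theorem \cite{Ar}. Intersecting with it, we get
$$(2g-2)\deg L\leq2m\,\omega^2=2m(12\lambda_C-\delta_C)\deg\pi\leq2mk\deg\pi,$$
where the last step uses \eqref{kbound}. The same argument applies after any
further base change, and this proves ii).

For iii), we have $\sE=\Omega_Z|_C$ away from $\Sigma$. At $x\in C\cap\Sigma$, a
local basis of $\sE$ consists of the forms $du_j$ with $\theta_j=0$ and the forms
$z^{1-\theta_j}du_j$ with $\theta_j\neq0$. By \eqref{lift} these are $dh_j$ and
$\theta_jh_j\,dz+z\,dh_j$ respectively, so they are regular on $Z$. The same basis
shows that
$$\deg\sE=13\lambda_C-2\delta_C-\sum_x\sum_{\theta_j\neq0}(1-\theta_j)
\geq-\sum_xN(\varphi_x)\geq-32k,$$
by \eqref{slopeC} and Proposition \ref{canonical}.
\end{proof}

\vskip 30pt
\section{Proof of Theorem \ref{ram}}

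We first show, by Castelnuovo's method, that many quartics distinguish two
bicanonical curves, even after a linear projection.

\begin{lemma}\label{quartics}
Let $X_1,X_2$ be non-isomorphic smooth curves of genus $g$ over an algebraically
closed field of characteristic zero. Let $W$ be a vector space of dimension
$w\geq(5g-3)/2$ with injections $W\to H^0(X_i,K^2)$ for $i=1,2$. Let $I_i$ be the
kernel of $\Sym^4W\to H^0(X_i,K^8)$. Then
$$\dim I_2/(I_1\cap I_2)\geq3(g-1).$$
\end{lemma}

\begin{proof}
Let $X_i'\subset\mathbb P^{w-1}$ be the image of $X_i$ under the linear system $W$,
and let $c_i$ be its degree. The curve $X_i'$ is nondegenerate, so
$$2g-2<w-1\leq c_i\leq4g-4.$$
It follows that $X_i\to X_i'$ is birational, and hence $X_1'\neq X_2'$. The moving
part of $W$ has degree $c_i$ and is nonspecial. Writing $H$ for Hilbert functions,
we get from Riemann--Roch
\begin{equation}\label{RR}
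c_1\geq w+g-1,\qquad H_{X_2'}(4)\leq4c_2-g+1.
\end{equation}

Let $\Gamma=\Gamma_1\sqcup\Gamma_2\subset\mathbb P^{w-2}$ be a general hyperplane
section of $X'=X_1'\cup X_2'$. By the general position theorem, each $\Gamma_i$
consists of $c_i\leq2(w-2)$ points in linearly general position. Such a set
imposes independent conditions on quadrics \cite[Chapter III]{ACGH} and is cut
out by quadrics \cite[Theorem 1.4]{Ha}. For $x\in\Gamma_1$ we can therefore find a
quadric containing $\Gamma_1\setminus\{x\}$ and a quadric containing $\Gamma_2$, neither
passing through $x$. The same holds with the indices exchanged. Taking products,
we see that $H_\Gamma(4)=c_1+c_2$. Also $H_\Gamma(1)=w-1$, and $H_\Gamma(j)\geq c_2$
for $j=2,3$. Since $H_{X'}(j)-H_{X'}(j-1)\geq H_\Gamma(j)$, we obtain
$$H_{X'}(4)\geq\sum_{j=0}^4H_\Gamma(j)\geq w+c_1+3c_2.$$
Together with \eqref{RR} this gives
\begin{align*}
\dim I_2/(I_1\cap I_2)&=H_{X'}(4)-H_{X_2'}(4)\geq w+c_1-c_2+g-1\\
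&\geq2w-2(g-1)\geq3(g-1).\qedhere
\end{align*}
\end{proof}

The next proposition bounds the number of points at which two families of such
curves can coincide.

\begin{proposition}\label{collide}
Let $B$ be a smooth projective curve and $D$ an effective divisor on $B$. Let
$X_1,X_2$ be smooth curves of genus $g$ over $\mathbb C(B)$ which are not
geometrically isomorphic. For $i=1,2$, let $\sG_i$ be a vector bundle on $B$ with
generic fibre $H^0(X_i,K^8)$. Let $\sW$ be a vector bundle of rank at least
$(5g-3)/2$, with injections of its generic fibre into both spaces $H^0(X_i,K^2)$.
Assume that
\begin{enumerate}
\item[i)] multiplication extends to maps $\beta_i:\Sym^4\sW\to\sG_i$;
\item[ii)] some isomorphism $\sG_1|_D\cong\sG_2|_D$ carries $\beta_1|_D$ to
$\beta_2|_D$;
\item[iii)] $\mu_{\max}(\sG_i)\leq4\mu$ and $\mu_{\min}(\sW)\geq-\nu$, where
$\mu,\nu\geq0$.
\end{enumerate}
Then $\deg D\leq24(\mu+\nu)$.
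\end{proposition}

\begin{proof}
Let $\sG\subset\sG_1\oplus\sG_2$ be the image of $(\beta_1,\beta_2)$, and let $\sG'$ be
the kernel of $\sG\to\sG_2$. By ii) we have $\sG'\subset\sG_1(-D)$. By Lemma
\ref{quartics} we have $\rk\sG'\geq3(g-1)$. Since $\rk\sG_2=15(g-1)$, it follows that
$\rk\sG\leq6\rk\sG'$.

The bundle $\sG$ is a quotient of $\Sym^4\sW$. It is also an extension of a subsheaf
of $\sG_2$ by a subsheaf of $\sG_1(-D)$. Hence
$$-4\nu\rk\sG\leq\deg\sG\leq4\mu\rk\sG-\rk\sG'\cdot\deg D,$$
and the proposition follows.
\end{proof}

\bigskip
\noindent{\bf Proof of Theorem \ref{ram}} \smallskip

Let $\gamma:C\to T$ be the restriction of $p$, and put $\sV=\Omega_Y|_T$. Then
$\gamma^*\sV$ has degree $k-R$, and it is a subsheaf of $\Omega_Z|_C$ of colength
$R$. Put $\sN=\sE\cap\gamma^*\sV$. This is a bundle of rank $n$ contained in both
$\sF_1$ and $\gamma^*\sV$. By Proposition \ref{bundles},
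\begin{equation}\label{degN}
\deg\sN\geq-32k-R.
\end{equation}

The fibre product $C\times_TC$ is a reduced divisor in $C\times C$ containing the
diagonal $\Delta$. Let $B$ run over the normalizations of its other components.
The two projections $p_1,p_2:B\to C$ have the same degree $d_B$. Put
$D_B=(p_1,p_2)^*\Delta$. In local coordinates the divisor $C\times_TC-\Delta$ has
equation $(\gamma(z)-\gamma(z'))/(z-z')$, which restricts to $\gamma'(z)$ on $\Delta$.
Therefore
\begin{equation}\label{sums}
\sum_Bd_B=a-1,\qquad\sum_B\deg D_B=R.
\end{equation}

Fix $B$ and write $d=d_B$, $D=D_B$. The maps $p_1$ and $p_2$ agree on the scheme
$D$. So the two pullbacks of any bundle on $C$ are identified over $D$, compatibly
with all bundle maps on $C$. Define
$$\sP=\{(v_1,v_2)\in p_1^*\sN\oplus p_2^*\sN:\ v_1|_D=v_2|_D\}.$$
It has degree $2d\deg\sN-n\deg D$. Both $p_1^*\sN$ and $p_2^*\sN$ are subsheaves of the
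pullback $\sV_B$ of $\sV$ to $B$, which has degree $d(k-R)$. The difference $v_1-v_2$
defines a generically surjective map $\sP\to\sV_B(-D)$. Its image has degree at most
$d(k-R)-n\deg D$. Its kernel $\sW_0$ thus has rank $n$, and by \eqref{degN}
\begin{equation}\label{degW}
\deg\sW_0\geq2d\deg\sN-d(k-R)\geq-d(65k+R).
\end{equation}

The projections give injections $\sW_0\to p_i^*\sF_1$ for $i=1,2$, and these agree
over $D$. List the Harder--Narasimhan slopes of $\sW_0$ with multiplicity as
$\mu_1\geq\dots\geq\mu_n$. By Proposition \ref{bundles} ii), all of them are at most
$$\mu:=\frac{dk}{g-1}.$$
Let $w=\lceil(5g-3)/2\rceil$. Then
$$\deg\sW_0\leq3dk+(n-w+1)\mu_w,\qquad n-w+1\geq\frac{g-2}{2}.$$
With \eqref{degW} this yields
$$\mu_w\geq-\nu,\qquad\nu:=\frac{2d(68k+R)}{g-2}.$$
Let $\sW\subset\sW_0$ be the first term of the Harder--Narasimhan filtration of rank
at least $w$. Then $\mu_{\min}(\sW)=\mu_w\geq-\nu$.

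We apply Proposition \ref{collide} to $\sW$, with $X_i=p_i^*X_\eta$ and
$\sG_i=p_i^*\sF_4$. The map $(\gamma,q)$ is generically injective on $C$, while
$\gamma p_1=\gamma p_2$ and $p_1\neq p_2$. Hence $qp_1\neq qp_2$, which means that
$X_1$ and $X_2$ are not geometrically isomorphic. Conditions i) and ii) hold because
the multiplication map $\Sym^4\sF_1\to\sF_4$ is defined on $C$. The bound on
$\mu_{\max}(\sG_i)$ is Proposition \ref{bundles} ii). We conclude that
$$\deg D_B\leq24(\mu+\nu)\leq\frac{24\,d_B\,(137k+2R)}{g-2}.$$
Summing over $B$ and using \eqref{sums} and $g\geq25$, we get
$$R\leq\frac{3288\,(a-1)}{g-2}\,(k+R)\leq\frac{4000\,a}{g}\,(k+R).$$
This is \eqref{CS}. \qed

\vskip 30pt
\section{Proofs of Theorems \ref{main} and \ref{conseq}}

We now take for $Y$ the Satake compactification of $M_g$, that is, the
normalization of the closure of the Jacobian locus in the Satake compactification
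of $A_g$. It contains $M^\circ$ as an open set whose complement has codimension at
least two, and $\lambda$ extends to an ample $\mathbb Q$-line bundle on $Y$. The
preimage of $M^\circ$ in Teichm\"uller space $\mathcal T_g$ is the complement of an
analytic subset of codimension $g-2$. So $\pi_1(M^\circ)$ is the mapping class group
$\mathrm{Mod}_g$.

The following three results are known.

\begin{lemma}\label{known}
Let $g\geq6$.
\begin{enumerate}
\item[i)] \cite{AC} The Picard group of the stack $\sM_g$ is freely generated by
$\lambda$. The same is then true of $M^\circ$.
\item[ii)] \cite{Pa} The group $\mathrm{Mod}_g$ has no proper subgroup of index at
most $4g+4$.
\item[iii)] \cite{AAS} A nonconstant holomorphic map $\mathcal T_g\to\mathcal T_g$
which is equivariant with respect to an endomorphism of $\mathrm{Mod}_g$ induces
the identity of $M_g$.
\end{enumerate}
\end{lemma}

\bigskip
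\noindent{\bf Proof of Theorem \ref{main}} \smallskip

By symmetry it is enough to show that a correspondence of degree
$a\leq\sqrt g/300$ over the first factor is the diagonal. Form $p:Z\to Y$, $q$, $T$
and $C$ as in Section 1. The curve $T$ lies in $M^\circ$. Put $\ell=\lambda\cdot T>0$,
so that $K_Y\cdot T=13\ell$. By Lemma \ref{known} i), a nonzero effective divisor $E$
on $Y$ has class $m\lambda$ on $M^\circ$ for an integer $m$, which must be positive.
Thus
\begin{equation}\label{integral}
E\cdot T\geq\ell.
\end{equation}

We first show that $a=1$. Since $k=13a\ell+R$ and $a/g\leq a^2/g\leq1/90000$, Theorem
\ref{ram} gives
$$R\leq\frac{4000\,a}{g}\,(13a\ell+2R)\leq\frac{26}{45}\,\ell+\frac4{45}\,R.$$
Hence $R<\ell$. But $R=E\cdot T$, where $E$ is the pushforward to $Y$ of the
ramification divisor of $p$. By \eqref{integral} we have $E=0$. By purity of the
branch locus, $p$ is \'etale over $M^\circ$. As $Z$ is irreducible, this cover
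corresponds to a subgroup of index $a$ in $\mathrm{Mod}_g$. So $a=1$ by Lemma
\ref{known} ii).

We now have $Z=Y$, $C=T$ and $k=13\ell$, and $q$ is a dominant rational self-map.
We claim that $\Sigma$ contains no divisor. On a resolution of the graph of $q$ in
$Y\times Y$, let $\lambda'$ and $\lambda''$ be the pullbacks of $\lambda$ from the source
and the target. They are nef, and $(\lambda'')^n=\deg(q)\,(\lambda')^n$. The
Khovanskii--Teissier inequality \cite[\S1.6]{La} gives
$\lambda''\cdot(\lambda')^{n-1}\geq(\lambda')^n$. We may take $T$ to be cut out by members
of a multiple of $\lambda$, and then this says that $\lambda_C\geq\ell$. By Proposition
\ref{canonical},
$$\#(T\cap\Sigma)\leq\sum_xe_x\leq13\ell-\frac{25}2\,\ell<\ell.$$
A divisorial component of $\Sigma$ would meet $T$ transversally in at least $\ell$
points, by \eqref{integral}. This proves the claim.

Hence $q$ restricts to a morphism $U\to M^\circ$, where $U=M^\circ\setminus\Sigma$ has
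complement of codimension at least two in $M_g$. The preimage $\tilde U$ of $U$ in
$\mathcal T_g$ is the complement of an analytic subset of codimension at least two,
so it is the universal cover of $U$. Therefore $q$ lifts to a holomorphic map
$\tilde U\to\mathcal T_g$, equivariant with respect to an endomorphism of
$\mathrm{Mod}_g$. The manifold $\mathcal T_g$ is Stein \cite{BE}, so it embeds as a
closed submanifold of some $\mathbb C^N$. By the Riemann extension theorem the lift
extends to a map $\mathcal T_g\to\mathcal T_g$, which is equivariant by continuity.
Lemma \ref{known} iii) shows that $q$ is the identity. The correspondence is
therefore the diagonal. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{conseq}} \smallskip

Part i) is immediate from Theorem \ref{main}.

For ii), a subfield of finite index $d>1$ gives a dominant rational map
$M_g\dashrightarrow V$ of degree $d$. Over a dense open subset of $V$ it restricts to a
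finite \'etale cover. Take a component, other than the diagonal, of the fibre product
of this cover with itself. Its closure is a correspondence of degree at most $d-1$
over each factor. So $d-1>\sqrt g/300$.

For iii), the inclusion $\mathbb C(M_g)\subset L$ and the given curve define two
dominant maps $\operatorname{Spec}L\to M^\circ$. The closure of the image of
$\operatorname{Spec}L$ in $M_g\times M_g$ is a correspondence of degree at most
$[L:\mathbb C(M_g)]$ over the first factor. By Theorem \ref{main} it is the diagonal,
so the two maps coincide. Since $M^\circ$ is a fine moduli space, the two curves are
isomorphic over $L$. \qed

\end{document}
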